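\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cW}{\mathcal{W}}
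\newcommand{\cX}{\mathcal{X}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\bw}{\mathbf{w}}
\newcommand{\bA}{\mathbf{A}}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\Div}{div}

\begin{document}

\begin{center}
{\bf Donsker-Varadhan Large Deviation Principles of Stochastic\\
Navier-Stokes Equations on Unbounded Domains}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\medskip

\begin{abstract}
We prove the Donsker-Varadhan large deviation principle for the occupation measures of the two-dimensional Navier-Stokes equation with additive white-in-time noise on unbounded domains. The result covers the damped equation on $\R^2$ and the undamped equation in a channel with no-slip walls, for every viscosity. For nondegenerate noise it is uniform over bounded initial data. It also holds for a noise made of two Brownian motions acting in an arbitrarily small disc, for initial data in the support of the invariant measure. The rate function is given by a relative entropy formula. Compact Sobolev embeddings are replaced by the weak convergence method combined with tail-ends estimates, and the lower bound is obtained by shadowing stationary controlled trajectories. The same argument turns the local large deviation principle of Martirosyan and Nersesyan for the damped wave equation into a full one.
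\end{abstract}

\section{Introduction}

We study the time averages of the stochastic Navier-Stokes equation on a connected open set $D\subseteq\R^2$, which may be unbounded:
\be\label{ns1}
du+\big(-\nu\Delta u+au+(u\cdot\nabla)u+\nabla \mathsf p\big)dt=f\,dt+dW,
\quad \Div u=0,\quad u|_{\partial D}=0,
\ee
with initial condition
\be\label{ns2}
u(0,x)=u_0(x).
\ee
Here $\nu>0$, $a\ge0$ and $W=\sum_k g_k(x)W_k(t)$, where the $W_k$ are independent standard Brownian motions. We require $a>0$ unless the Poincar\'e inequality holds on $D$. No relation is imposed between the sizes of $\nu$, $a$, $f$ and the noise. The question is whether the occupation measures
\be\label{occ}
L_t=\frac1t\int_0^t\delta_{u(s)}\,ds
\ee
satisfy a large deviation principle (LDP) as $t\to\infty$.

Such principles go back to Donsker and Varadhan \cite{DV}. On bounded domains, Gourcy \cite{Gou} obtained one for the Navier-Stokes equation from the criterion of Wu \cite{Wu}, for noise rough enough to give the strong Feller property. For smooth noise, Jak\v si\'c, Nersesyan, Pillet and Shirikyan \cite{JNPS1,JNPS2,JNPS3} developed a method based on Feynman-Kac semigroups and applied it to random kicks and bounded forces. It was extended to white noise acting on all modes in \cite{N1}, and to highly degenerate white noise on the torus in \cite{NPX}. A regime in which the noise vanishes as time grows is studied in \cite{BC}.

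On unbounded domains, invariant measures of \eqref{ns1} were constructed in \cite{BL}. Mixing, which appears among the open problems of \cite{KS}, was proved in \cite{N2} for bounded noise and in \cite{NZ,Zhao} for white noise. For reaction-diffusion equations on $\R^n$, small-noise LDPs are known for trajectories and for invariant measures; see \cite{W24,WY} and the references there. To the best of our knowledge, the Donsker-Varadhan LDP for \eqref{ns1} has remained open on every unbounded domain. It also seems to be open on bounded domains when a white noise acts only on a subdomain. Mixing under localized forces is studied in \cite{Shi,LXZ}.

There are two obstacles on unbounded domains. First, the exponential tightness of $L_t$ is usually derived from a compact Sobolev embedding. Second, a perturbation located far away decays only at a fixed rate, whatever finite-dimensional control is applied. The Feynman-Kac method in its usual form then handles only potentials of small oscillation. The second obstacle also occurs for the damped wave equation on a bounded domain, for which \cite{MN} and \cite{CLXZ} obtain a lower bound of local type only. A full LDP for a damped Schr\"odinger equation with bounded noise is proved in \cite{CX}.

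Our starting point is the way Wang \cite{W24} proves uniform small-noise LDPs on $\R^n$. He uses the weak convergence method and splits space into a large ball, where embeddings are compact, and a tail, which is uniformly small. The tail-ends estimates originate in \cite{W99}. With an energy estimate, this splitting converts weak convergence of controls into strong convergence of solutions \cite[Lemmas 4.3 and 4.4]{W24}.

In the large-time problem the initial values also converge only weakly, so energy can escape to infinity. We therefore apply the splitting to the nonlinear term. It shows that the escaping part decouples from the rest and decays at the linear rate (Lemmas \ref{tail} and \ref{wc}). This gives the tightness of controlled occupation measures, and hence the upper bound. It also shows that the linearized flow contracts outside finitely many directions. For the lower bound we fix an ergodic controlled trajectory and shadow it by small shifts of the noise (Lemma \ref{shadow}). Contraction is needed only on average along that trajectory, so any positive rate is enough. This removes the second obstacle.

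Our first result is the full LDP for \eqref{occ}, with a convex good rate function which vanishes only at the invariant measure (Theorem \ref{main}). If the $g_k$ span a dense subspace, it is uniform over all bounded sets of initial data. It also holds when the noise consists of two smooth fields supported in a prescribed disc, which do not depend on $\nu$, $a$ or $D$. In that case we prove it for initial data in the support of the invariant measure, which include the fluid at rest, and for the stationary solution. We do not determine whether that support is the whole space.

Our second result is the full LDP for the damped nonlinear wave equation with nondegenerate white noise (Theorem \ref{main1}), in place of the local one in \cite{MN}.

Several other ideas are borrowed. The weak convergence proof of the upper bound follows Dupuis and Ellis \cite{DE}, and the change of measure in the lower bound is that of \cite{DV}. Energy equations were used as a substitute for compactness in \cite{Ball,Rosa}. Stabilization by shifts of the noise comes from the theory of mixing \cite{HM,Shi,KNS}. It is used for large deviations on compact phase spaces in \cite{JNPS3}, and for noncompact linearizations in \cite{CXZ}. For localized noise, we extract brackets from the roughness of Brownian paths as in \cite{MP}, and we use unique continuation for Stokes systems in the spirit of \cite{FL}.

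Section 2 contains an abstract criterion for the LDP. Section 3 gives the assumptions and basic estimates for \eqref{ns1}-\eqref{ns2}. The two theorems are proved in Sections 4 and 5.

\section{Weak convergence theory for occupation measures}

For a Polish space $E$, the space $\cP(E)$ of probability measures carries the weak topology, metrized by the dual-Lipschitz norm $\|\cdot\|_*$. The relative entropy $\cR(\cdot\|\cdot)$ is jointly convex and lower semicontinuous and obeys the chain rule. For Borel $\varphi\ge0$ it satisfies
\be\label{ent}
\int\varphi\,d\sigma\le\cR(\sigma\|\mu)+\ln\int e^\varphi d\mu .
\ee
These facts can be found in \cite{DE}. A rate function is called good if its level sets are compact.

\begin{defn}
Let $X$ be a subset of a Hilbert space. Random variables $Z_t$ depending on an initial value $u_0$ satisfy the LDP with rate function $I$ uniformly over bounded subsets of $X$ if the following holds for every nonempty bounded $\cB\subseteq X$.

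(i) For every open set $\cU$,
$$\liminf_{t\to\infty}\ \inf_{u_0\in\cB}\ \frac1t\ln P_{u_0}(Z_t\in\cU)\ge-\inf_{\cU}I.$$

(ii) For every closed set $\cF$,
$$\limsup_{t\to\infty}\ \sup_{u_0\in\cB}\ \frac1t\ln P_{u_0}(Z_t\in\cF)\le-\inf_{\cF}I.$$
\end{defn}

Let $H$ be a separable Hilbert space, and let $\mu$ be a centered Gaussian measure with full support on a separable Banach space $\cW$. Its Cameron-Martin space $\cH$ is dense in $\cW$. For $h\in\cH$, the translate of $\mu$ by $h$ has density $e_h=\exp(\hat h-\frac12\|h\|_\cH^2)$, where $\hat h$ is centered Gaussian with variance $\|h\|_\cH^2$ \cite{Bog}. Hence
\be\label{cm}
\|e_h-1\|_{L^s(\mu)}\le C_s\|h\|_\cH
\quad\text{for }\ \|h\|_\cH\le1,\ \ 1\le s<\infty .
\ee
Let $S:H\times\cW\to H$ be of class $C^1$, and let $X\subseteq H$ be a nonempty closed set with $S(X\times\cW)\subseteq X$. For independent $w_k$ with law $\mu$, put
$$
u_{k+1}=S(u_k,w_k),\qquad \Lambda_n=\frac1n\sum_{k=0}^{n-1}\delta_{(u_k,w_k)} .
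$$
We write $u_\ell=S_\ell(u_0,\bw)$ with $\bw\in\cW^\ell$, and make four assumptions.

\begin{enumerate}
\item[(A1)] There are Borel functions $\Phi\ge0$ on $H$ and $\Psi\ge0$ on $H\times\cW$, and constants $q\in(0,1)$, $c_0,c_1>0$, such that a subset of $H$ is bounded if and only if $\Phi$ is bounded on it, and
\be\label{a1}
\int\exp\big(\Phi(S(u,w))+c_0\Psi(u,w)\big)\mu(dw)\le\exp(q\Phi(u)+c_1),
\ee
\be\label{a1b}
\|S(u+\xi,w)-S(u,w)\|\le e^{\Psi(u,w)}\|\xi\|\quad\text{if }\ \|\xi\|\le e^{-\Psi(u,w)} .
\ee
\item[(A2)] For every bounded $\cB\subseteq H$ and $\delta>0$ there is $\ell$ such that, for each compact $\cK\subseteq\cW^\ell$, finitely many balls of radius $\delta$ cover $S_\ell(\cB\times\cK)$.
\item[(A3)] There is $\kappa_0<1$ such that $\limsup_n\|D_uS(u,w)\xi_n\|\le\kappa_0$ for all $(u,w)$ and all weakly null sequences with $\|\xi_n\|\le1$. For every $u$ and $\mu$-almost every $w$, the range of $D_wS(u,w)$ is dense in $H$.
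\item[(A4)] For every bounded $\cB\subseteq H$ and every open set $U$ meeting $X$, there is $\ell$ such that $\inf_{u_0\in\cB}P_{u_0}(u_\ell\in U)>0$.
\end{enumerate}

For $\pi\in\cP(H\times\cW)$ with first marginal $\pi_1$, define
\be\label{J}
J(\pi)=\begin{cases}\cR(\pi\|\pi_1\otimes\mu),&\text{if }\ \pi\circ S^{-1}=\pi_1\ \text{ and }\ \pi_1(X)=1,\\
+\infty,&\text{otherwise.}\end{cases}
\ee

\begin{prop}\label{crit}
If (A1)-(A4) hold, then the chain $\{u_k\}$ has exactly one invariant probability measure $\lambda_*$ on $H$, and its support is $X$. The function $J$ is a convex good rate function whose only zero is $\lambda_*\otimes\mu$. The measures $\Lambda_n$ satisfy the LDP with rate function $J$ uniformly over bounded subsets of $X$, and also when $u_0$ has law $\lambda_*$.
\end{prop}

Before the proof we record some consequences of (A1). By \eqref{ent} and \eqref{a1}, for every $\sigma\in\cP(\cW)$,
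\be\label{drift}
\int\big(\Phi(S(u,w))+c_0\Psi(u,w)\big)\sigma(dw)\le q\Phi(u)+c_1+\cR(\sigma\|\mu).
\ee
Suppose $J(\pi)<\infty$. Then $\pi=p(u,w)\pi_1(du)\mu(dw)$, where $p$ is Borel and $p(u,\cdot)$ is a probability density for every $u$. The function $r(u)=\cR(p(u,\cdot)\mu\|\mu)$ satisfies $\int r\,d\pi_1=J(\pi)$, and $\pi_1$ is invariant for the kernel
$$
Q\varphi(u)=\int\varphi(S(u,w))\,p(u,w)\,\mu(dw).
$$
We call $\pi$ ergodic if $\pi_1$ is ergodic for $Q$. By \eqref{drift}, $Q\Phi\le q\Phi+c_1+r$. Iterating this inequality gives, for $M>0$,
$$
\int(\Phi\wedge M)\,d\pi_1=\int Q^n(\Phi\wedge M)\,d\pi_1\le\int(q^n\Phi\wedge M)\,d\pi_1+\frac{c_1+J(\pi)}{1-q}.
$$
Let $n\to\infty$ and then $M\to\infty$. Using \eqref{drift} once more, we obtain
\be\label{mom}
\int\Phi\,d\pi_1\le\frac{c_1+J(\pi)}{1-q},\qquad \int\Psi\,d\pi<\infty .
\ee

A controlled chain of length $n$ is a random sequence $u_0,w_0,\dots,w_{n-1}$ with an arbitrary joint law, together with $u_{k+1}=S(u_k,w_k)$. We denote by $\sigma_k$ the conditional law of $w_k$ given $u_0,w_0,\dots,w_{k-1}$.

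\begin{lem}\label{tight}
Suppose (A1) and (A2) hold and $M>0$. For infinitely many $n$, let a controlled chain of length $n$ be given such that
$$
\E\Phi(u_0)+\E\sum_{k<n}\cR(\sigma_k\|\mu)\le Mn .
$$
Then the mean measures $\E\Lambda_n$ are tight on $H\times\cW$.
\end{lem}

\begin{proof}
Summing \eqref{drift} over $k$ gives $(1-q)\sum_{k<n}\E\Phi(u_k)\le(M+c_1)n$. Fix $\eps,\delta>0$. There is a bounded set $\cB$, independent of $n$, such that $\sum_{k<n}P(u_k\notin\cB)\le\eps n$. Take $\ell$ from (A2).

By the chain rule and convexity, the law of $\bw_k=(w_k,\dots,w_{k+\ell-1})$ has entropy at most $\E\sum_{j=k}^{k+\ell-1}\cR(\sigma_j\|\mu)$ relative to $\mu^{\otimes\ell}$. Given $N>0$, choose a compact set $\cK$ with $\mu^{\otimes\ell}(\cK^c)\le e^{-N}$. Then \eqref{ent} with $\varphi=N1_{\cK^c}$ yields
$$
\sum_{k\le n-\ell}P(\bw_k\notin\cK)\le\frac{(\ell M+\ln2)\,n}{N}\le\eps n
$$
if $N$ is large. The same estimate with $\ell=1$ shows that the second marginals are tight. Since $u_{k+\ell}=S_\ell(u_k,\bw_k)$, the first marginal of $\E\Lambda_n$ gives mass at most $2\eps+\ell/n$ to the complement of a fixed finite union of balls of radius $\delta$. Finitely many further balls take care of the indices $n<\ell/\eps$. As $H$ is complete and $\eps,\delta$ are arbitrary, the first marginals are tight.
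\end{proof}

The next lemma is the core of the lower bound.

\begin{lem}\label{shadow}
Suppose (A1), (A3) and (A4) hold, and let $\pi$ be ergodic with $J(\pi)<\infty$. Then there is $R_0>0$ such that, for every bounded $\cB\subseteq H$ and every neighborhood $\cU$ of $\pi$, the numbers
$$
p_n=\inf_{u_0\in\cB}P_{u_0}\big(\Lambda_n\in\cU,\ \|u_n\|\le R_0\big)
$$
satisfy $\liminf_n\frac1n\ln p_n\ge-J(\pi)$. If $J(\pi)=0$, then $\liminf_np_n>0$.
\end{lem}

\begin{proof}
{\bf Step 1: local feedbacks.}
Fix $\kappa\in(\kappa_0,1)$ and a point at which $D_wS$ has dense range. Let $P_N$ be the projection onto the first $N$ vectors of an orthonormal basis of $H$. By (A3), $\|D_uS(1-P_N)\|<\kappa$ for some $N$. Since $D_wS(\cH)$ is dense, there is a linear map $K=KP_N:H\to\cH$ which makes $D_uS\,P_N+D_wS\,K$ as small as we wish. Thus we can arrange $\|D_uS+D_wS\,K\|<\kappa$. As $S$ is $C^1$, there are an open neighborhood $O$ of the point and $\varrho>0$ such that
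\be\label{sh1}
\|S(u+\xi,w+K\xi)-S(u,w)\|\le\kappa\|\xi\|\quad\text{for }\ (u,w)\in O,\ \ \|\xi\|\le\varrho .
\ee
The union of these sets $O$ has full measure for $\pi_1\otimes\mu$, hence for $\pi$. By separability it is the union of countably many of them. We denote the corresponding triples by $(O_i,K_i,\varrho_i)$, $i\ge1$, and set $K_0=0$.

Given $m\in\N$, put $\psi_i=\min\{1,m\,{\rm dist}(\cdot,O_i^c)\}$ and
$$
\chi_i=\psi_i\prod_{1\le j<i}(1-\psi_j)\quad(1\le i\le m),\qquad \chi_0=\prod_{j=1}^m(1-\psi_j).
$$
These functions are nonnegative and Lipschitz, their sum is $1$, and $\chi_i=0$ outside $O_i$ for $i\ge1$. Moreover $\chi_0\to0$ $\pi$-almost everywhere as $m\to\infty$. By \eqref{mom} we can fix $m$ such that
\be\label{sh2}
\int\big(\chi_0\Psi+(1-\chi_0)\ln\kappa\big)d\pi=:-2\vartheta<0 .
\ee
From now on, $\varrho\in(0,1]$ is a number with $\varrho\le\varrho_i$ and $\varrho\|K_i\|\le1$ for $1\le i\le m$.

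{\bf Step 2: the shadowing chain.}
We define two laws $\mathbf P$ and $\mathbf Q$ for a sequence $(u_k,w_k,i_k)_{k\ge0}$. Under both, $u_0$ has law $\pi_1$ and $u_{k+1}=S(u_k,w_k)$. Let $\mathfrak F_k$ be generated by $u_0$ and the $(w_j,i_j)$ with $j<k$. Given $\mathfrak F_k$, the variable $w_k$ has law $\mu$ under $\mathbf P$ and law $p(u_k,\cdot)\mu$ under $\mathbf Q$. Given also $w_k$, the index $i_k$ equals $i$ with probability $\chi_i(u_k,w_k)$. Thus
\be\label{sh3}
\frac{d\mathbf Q}{d\mathbf P}\Big|_{\mathfrak F_n}=\prod_{k<n}p(u_k,w_k).
\ee
Given $y\in H$, define $y_0=y$ and
$$
h_{k,i}=1_{\{\|y_k-u_k\|\le\varrho e^{-\vartheta k}\}}K_i(y_k-u_k),\qquad
w_k'=w_k+h_{k,i_k},\qquad y_{k+1}=S(y_k,w_k').
$$
The shifts $h_{k,i}$ are $\mathfrak F_k$-measurable, and $\|h_{k,i}\|_\cH\le e^{-\vartheta k}$. Under $\mathbf P$, the conditional law of $w_k'$ given $\mathfrak F_k$ has the following density with respect to $\mu$:
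$$
\sum_{i=0}^m\chi_i(u_k,w-h_{k,i})\,e_{h_{k,i}}(w)\le1+\sum_{i=0}^m\Big({\rm Lip}(\chi_i)\|h_{k,i}\|_\cW+|e_{h_{k,i}}(w)-1|\Big).
$$
By \eqref{cm} and H\"older's inequality, for every $s>1$ and Borel $\varphi\ge0$,
$$
\E^{\mathbf P}\big(\varphi(w_k')\,|\,\mathfrak F_k\big)\le(1+C_se^{-\vartheta k})\|\varphi\|_{L^s(\mu)} .
$$
We apply this successively for $k=n-1,\dots,0$, with the earlier variables frozen. The product of the constants is bounded, so for every Borel set $\Gamma\subseteq\cW^n$,
\be\label{sh4}
\mathbf P\big((w_0',\dots,w_{n-1}')\in\Gamma\big)\le C_s'\,\mu^{\otimes n}(\Gamma)^{1/s},
\ee
where $C_s'$ does not depend on $n$ or $y$.

{\bf Step 3: contraction on average.}
Under $\mathbf Q$ the Markov chain $(u_k,w_k,i_k)$ is stationary, and $(u_k,w_k)$ has law $\pi$. It is ergodic, because each of its bounded harmonic functions has the form $\varphi(S(u,w))$ with $Q\varphi=\varphi$ almost everywhere. Put $a_k=\Psi(u_k,w_k)$ if $i_k=0$, and $a_k=\ln\kappa$ otherwise. By \eqref{sh2} and Birkhoff's theorem, the variables
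$$
M_n=\max_{0\le j\le n}\sum_{k<j}(a_k+\vartheta)
$$
are $\mathbf Q$-almost surely bounded in $n$. Hence there are $M>0$ and an open ball $U$ of diameter $\varrho e^{-M}$ such that
$$
\mathbf Q\big(u_0\in U,\ \sup_nM_n\le M\big)=:3\beta>0 .
$$
Since $\pi_1(X)=1$, the ball $U$ meets $X$. Choose $R_0$ with $\pi_1(\|u\|>R_0-1)\le\beta$. For $\delta>0$, let $\Omega_n\in\mathfrak F_n$ be the event on which
$$
u_0\in U,\quad M_n\le M,\quad\|u_n\|\le R_0-1,\quad\|\Lambda_n-\pi\|_*<\delta,\quad\sum_{k<n}\ln p(u_k,w_k)\le n(J(\pi)+\delta).
$$
The function $\ln p$ is $\pi$-integrable with integral $J(\pi)$. So Birkhoff's theorem gives $\mathbf Q(\Omega_n)\ge\beta$ for large $n$, and \eqref{sh3} gives
\be\label{sh5}
\mathbf P(\Omega_n)\ge\beta e^{-n(J(\pi)+\delta)} .
\ee
If $J(\pi)=0$, then $\mathbf P=\mathbf Q$ and $\mathbf P(\Omega_n)\ge\beta$.

Let $y\in U$. We claim that almost surely on $\Omega_n$,
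\be\label{sh6}
\|y_k-u_k\|\le\|y-u_0\|\exp\Big(\sum_{j<k}a_j\Big)\le\varrho e^{-\vartheta k},\qquad0\le k\le n .
\ee
The second inequality follows from $M_n\le M$, and we prove the first by induction. If $i_k\ge1$, then $(u_k,w_k)\in O_{i_k}$ and \eqref{sh1} applies. If $i_k=0$, then the second inequality at $k+1$ shows that $\|y_k-u_k\|e^{\Psi(u_k,w_k)}\le1$, and \eqref{a1b} applies. This proves \eqref{sh6}.

Consequently, on $\Omega_n$ we have $\|y_n\|\le R_0$, and the empirical measure of $(y_k,w_k')_{k<n}$ lies within $C/n$ of $\Lambda_n$. From \eqref{sh4} we deduce that for large $n$,
$$
\inf_{y\in U}P_y\big(\|\Lambda_n-\pi\|_*<2\delta,\ \|u_n\|\le R_0\big)\ge\big(\mathbf P(\Omega_n)/C_s'\big)^s .
$$
By (A4), the chain goes from $\cB$ to $U$ in $\ell$ steps with probability bounded below. These steps change $\Lambda_n$ by $O(\ell/n)$. The lemma now follows from the Markov property and \eqref{sh5}, since $\delta>0$ and $s>1$ are arbitrary.
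\end{proof}

{\bf Proof of Proposition \ref{crit}}.

{\bf Step 1: the rate function.}
The conditions in \eqref{J} define a closed convex set, so $J$ is convex and lower semicontinuous. Suppose $\sup_nJ(\pi^n)<\infty$. Consider the stationary controlled chain of length $n$ in which $u_0$ has law $\pi^n_1$ and $\sigma_k=p^n(u_k,\cdot)\mu$, where $p^n$ is the density of $\pi^n$. By \eqref{mom}, Lemma \ref{tight} applies, and $\E\Lambda_n=\pi^n$. Hence $J$ is good.

{\bf Step 2: the upper bound.}
Let $\cF$ be closed, let $M>0$, and let $u_0^n\in X$ satisfy $\Phi(u_0^n)\le Mn$. Suppose that along a subsequence
$$
-\frac1n\ln P_{u_0^n}(\Lambda_n\in\cF)\to c<\infty .
$$
We must show that $c\ge\inf_\cF J$. Conditioning on $\{\Lambda_n\in\cF\}$ produces a controlled chain. By the chain rule, it satisfies $\E\sum_{k<n}\cR(\sigma_k\|\mu)=-\ln P_{u_0^n}(\Lambda_n\in\cF)$. Put $\Pi_n=\frac1n\sum_{k<n}\delta_{u_k}\otimes\sigma_k$. By joint convexity,
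\be\label{up}
\limsup_n\E\,\cR\big(\Pi_n\|(\Pi_n)_1\otimes\mu\big)\le c .
\ee
The measures $\E\Pi_n=\E\Lambda_n$ are tight by Lemma \ref{tight}. So a subsequence of $(\Lambda_n,\Pi_n)$ converges in distribution to some $(\Lambda,\Pi)$.

For bounded continuous $\varphi$, the integral $\int\varphi\,d(\Lambda_n-\Pi_n)$ is an average of $n$ bounded martingale differences. Hence $\Lambda=\Pi$ almost surely. For bounded continuous $\psi$ on $H$, the integral $\int(\psi(S(u,w))-\psi(u))\,d\Lambda_n$ telescopes and is $O(1/n)$. Hence $\Lambda\circ S^{-1}$ is the first marginal of $\Lambda$. Since $X$ and $\cF$ are closed, this marginal is carried by $X$, and $\Lambda\in\cF$ almost surely. By \eqref{up} and lower semicontinuity, $\inf_\cF J\le\E J(\Lambda)\le c$.

{\bf Step 3: the lower bound.}
Let $J(\pi)<\infty$ and $\delta>0$. By the ergodic decomposition \cite[Appendix A.1]{Kif}, $\pi_1$ is an average of ergodic $Q$-invariant measures $\lambda$. Then $\pi$ is the average of the measures $\pi^\lambda=p\,(\lambda\otimes\mu)$, and $J(\pi)$ is the average of $J(\pi^\lambda)=\int r\,d\lambda$. Sampling $\lambda$ independently and using the law of large numbers, we find ergodic $\pi^1,\dots,\pi^N$ with
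$$
\Big\|\frac1N\sum_j\pi^j-\pi\Big\|_*<\delta,\qquad\frac1N\sum_jJ(\pi^j)<J(\pi)+\delta .
$$
Enlarge $\cB$ so that it contains the balls of radius $R_0$ given by Lemma \ref{shadow} for these measures. Divide $\{0,\dots,n-1\}$ into $N$ intervals whose lengths differ by at most one, and apply that lemma to $\pi^j$ on the $j$th interval. The Markov property gives
$$
\liminf_n\inf_{u_0\in\cB}\frac1n\ln P_{u_0}\big(\|\Lambda_n-\pi\|_*<3\delta\big)\ge-J(\pi)-\delta,
$$
which proves the lower bound.

{\bf Step 4: the invariant measure.}
The zeros of $J$ are the measures $\lambda\otimes\mu$ with $\lambda$ invariant and $\lambda(X)=1$. One exists, by Steps 1 and 2 with $\cF$ the whole space. Let $\lambda_*$ be an ergodic component of it carried by $X$. If $\lambda$ is any ergodic invariant measure on $H$, then $\Lambda_n\to\lambda\otimes\mu$ almost surely for some initial point. The last assertion of Lemma \ref{shadow} then forces $\lambda=\lambda_*$. So the invariant measure is unique, and by (A4) its support is $X$.

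By \eqref{a1} and Jensen's inequality, $\E_ue^{\Phi(u_n)}\le\exp(q^n\Phi(u)+c_1/(1-q))$. Truncating as in the proof of \eqref{mom}, we get $\int e^\Phi d\lambda_*<\infty$, so that $\lambda_*(\Phi>Mn)\le Ce^{-Mn}$. Since $M$ is arbitrary in Step 2, the upper bound holds for the initial law $\lambda_*$. The lower bound for this law follows from Step 3. \qed

\section{Existence and uniform estimates of solutions}

Let $\cV$ be the space of smooth divergence-free fields with compact support in $D$. Let $H$ and $V$ be its closures in $L^2$ and $H^1$. Their elements are extended by zero to $\R^2$. We write $\|\cdot\|$ and $(\cdot,\cdot)$ for the norm and inner product of $L^2$, and $\cO_r(x)$ for the open disc with center $x$ and radius $r$. We assume that for some $\gamma>0$,
\be\label{coer}
\|u\|_V^2:=\nu\|\nabla u\|^2+a\|u\|^2\ge\gamma\|u\|^2,\quad\forall\ u\in V .
\ee
This holds on every domain if $a>0$, and on every domain contained in a strip if $a=0$. No regularity of $\partial D$ is required.

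Define $A:V\to V^*$ and $B:V\times V\to V^*$ by
$$
\langle Au,h\rangle=(u,h)_V,\qquad\langle B(u,z),h\rangle=b(u,z,h)=\int_D((u\cdot\nabla)z)\cdot h\,dx .
$$
We recall that
\be\label{lady}
b(u,z,h)=-b(u,h,z),\qquad|b(u,z,h)|\le\|u\|_{L^4}\|\nabla z\|\,\|h\|_{L^4},\qquad\|u\|_{L^4}^2\le C\|u\|\,\|u\|_V .
\ee
The space $\cX_T=L^2(0,T;V)\cap H^1(0,T;V^*)$ embeds in $C([0,T],H)$. By \eqref{lady}, $L^\infty(0,T;H)\cap L^2(0,T;V)$ embeds in $L^4((0,T)\times D)$.

We next define the two localized fields. Put $x^\perp=(-x_2,x_1)$ and $\nabla^\perp=(-\partial_2,\partial_1)$. Fix any disc $D_0=\cO_{2r_0}(x^0)\subseteq D$, and let
$$
\Xi=x^0+r_0\big([-1,1]\times\{0,1,\tfrac12,\tfrac13,\dots\}\big).
$$
This is a compact nowhere dense subset of $D_0$. We can therefore choose inductively points $x^j$ and radii $r_j\le r_{j-1}/2$, $j\ge1$, with two properties. The closures of the discs $\cO_{2r_j}(x^j)$ are pairwise disjoint subsets of $D_0\setminus\Xi$, and the set of cluster points of $\{x^j\}$ is $\Xi$.

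Take radial functions $\theta\in C_c^\infty(\cO_2(0))$ and $\rho\in C_c^\infty(\cO_1(0))$, with $\theta=1$ on $\cO_1(0)$ and $\rho\not\equiv0$. Put
$$
\alpha_j=e^{-1/r_j},\qquad\rho_j(x)=r_j^2\,\rho\Big(\frac{x-x^j}{r_j}\Big),\qquad h_{j,i}=\nabla^\perp\partial_i\rho_j\quad(i=1,2),
$$
and
\be\label{G12}
G_1(x)=\sum_{j\ge1}\alpha_j\,\theta\Big(\frac{x-x^j}{r_j}\Big)(x-x^j)^\perp,\qquad G_2=\sum_{j\ge1}\alpha_jh_{j,1}.
\ee
Since $\sum_j\alpha_jr_j^{-s}<\infty$ for all $s$, both fields belong to $\cV$. They are supported in $D_0$.

Let $\cG$ be the closed linear span of the $g_k$ in $H$. We assume that
\be\label{noise}
g_k\in V,\qquad\sum_k\|g_k\|_V^2<\infty,\qquad f\in\cG,
\ee
and that one of the following conditions holds.
\begin{enumerate}
\item[(N)] $\cG=H$.
\item[(L)] $G_1,G_2\in\cG$, the force $f$ is smooth in $D$, and $\sum_k\|g_k\|^2_{H^s(D')}<\infty$ for all $s\in\N$ and all open $D'\Subset D$.
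\end{enumerate}
For example, (L) holds if $f=0$ and $W=c\,G_1W_1+c'G_2W_2$ with $cc'\ne0$.

\begin{defn}
Let $u_0\in H$, $f\in L^2(0,T;V^*)$, and $w\in C([0,T],V)$ with $w(0)=0$. A function $u=v+w$ is a solution with path $w$ if $v\in\cX_T$ and
\be\label{path}
v'+Au+B(u,u)=f,\qquad v(0)=u_0 .
\ee
\end{defn}

The solution of \eqref{ns1}-\eqref{ns2} is the one with $w=W$. For $k\in L^2(0,T;V)$, adding $\int_0^\cdot k\,dt$ to $w$ has the same effect on $u$ as adding $k$ to $f$. We will also use the linearized equation
\be\label{lin}
y'+Ay+B(u,y)+B(y,u)=k,\qquad y(0)=\xi .
\ee

\begin{lem}\label{wp}
If \eqref{coer} holds, then \eqref{path} has a unique solution. The map $(u_0,w,f)\mapsto u$ into $C([0,T],H)\cap L^2(0,T;V)$ is $C^1$, and it is bounded and Lipschitz on bounded sets. Problem \eqref{lin} defines a bounded linear map $(\xi,k)\mapsto y$ from $H\times L^2(0,T;V^*)$ to $\cX_T$, and $y$ is the derivative of $u$ in the direction $(\xi,0,k)$.
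\end{lem}

\begin{proof}
Testing \eqref{path} with $v$ and using \eqref{lady}, we get
$$
\frac d{dt}\|v\|^2+\|v\|_V^2\le C\|w\|_V^2\|v\|^2+C\big(\|f\|_{V^*}^2+\|w\|_V^2+\|w\|_V^4\big).
$$
This gives boundedness, and existence follows by the Galerkin method as in \cite{Tem,BL}. For two solutions, the difference $z=v_1-v_2$ satisfies
\be\label{diff}
\begin{split}
\frac d{dt}\|z\|^2+\|z\|_V^2\le{}&2c_2\|u_2\|_V^2\|z\|^2+C\|f_1-f_2\|_{V^*}^2\\
&+C\big(1+\|u_1\|_V^2+\|u_2\|_V^2\big)\|w_1-w_2\|_V^2,
\end{split}
\ee
where $c_2$ depends only on $\nu$. Gronwall's inequality gives uniqueness and the Lipschitz property. The same energy estimate solves \eqref{lin}. Here $y'\in L^2(0,T;V^*)$ because $B$ is a bounded bilinear map into that space for the norm of $L^4((0,T)\times D)$. Finally, \eqref{path} is a continuous polynomial equation for $v\in\cX_T$, and we have just shown that its linearization in $v$ is invertible. The implicit function theorem gives the remaining assertions.
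\end{proof}

Exponential moments will come from the following standard estimate.

\begin{lem}\label{expm}
Let $\cE\ge0$ and $\cD$ be adapted processes with $\cE(0)$ deterministic, and let $M$ be a continuous local martingale. Suppose that for some $c,C>0$,
$$
d\cE+2\cD\,dt\le C\,dt+dM,\qquad\cD\ge c\,\cE,\qquad d\langle M\rangle\le C\cD\,dt .
$$
Then, with $\eta=1/C$,
$$
\E\exp\Big(\eta\cE(1)+\frac{\eta e^{-c}}2\int_0^1\cD\,dt\Big)\le\exp\big(\eta e^{-c}\cE(0)+1\big).
$$
\end{lem}

\begin{proof}
Let $N=\int_0^\cdot e^{c(t-1)}dM$ and $Y=\int_0^1e^{c(t-1)}\cD\,dt$. Then $\cE(1)+Y\le e^{-c}\cE(0)+C+N(1)$ and $\eta\langle N\rangle(1)\le Y$. It remains to use $\E\exp(\eta N(1)-\frac12\eta^2\langle N\rangle(1))\le1$.
\end{proof}

\section{Uniform LDP of Navier-Stokes equations}

Let $\cW$ be the space of continuous paths on $[0,1]$ which start at $0$ and take values in the closed linear span of the $g_k$ in $V$. Let $\mu$ be the law of $W$ on $\cW$. It has full support, because its Cameron-Martin space contains the piecewise linear paths in ${\rm span}\{g_k\}$. Denote the solution of \eqref{path} by $u(t;u_0,w)$, and put
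$$
S(u_0,w)=u(1;u_0,w),\qquad X=\overline{\{S_\ell(0,\bw):\ \ell\ge0,\ \bw\in\cW^\ell\}} .
$$
Then $0\in X$, and $S(X\times\cW)\subseteq X$ by continuity. With $J$ as in \eqref{J}, define for $\lambda\in\cP(H)$
\be\label{rate}
I(\lambda)=\inf\{J(\pi):\ \Theta(\pi)=\lambda\},\qquad
\Theta(\pi)=\int_{H\times\cW}\int_0^1\delta_{u(t;u_0,w)}\,dt\;\pi(du_0,dw).
\ee

\begin{thm}\label{main}
Let $D\subseteq\R^2$ be a nonempty connected open set. Suppose that \eqref{coer} and \eqref{noise} hold, together with (N) or (L). Then \eqref{ns1} has a unique invariant probability measure $\lambda_*$ on $H$, and its support is $X$. The function $I$ in \eqref{rate} is a convex good rate function on $\cP(H)$ which vanishes only at $\lambda_*$. The occupation measures \eqref{occ} satisfy the LDP with rate function $I$ uniformly over bounded subsets of $X$, and also when $u_0$ has law $\lambda_*$. Under (N), $X=H$.
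\end{thm}

Here $H$ carries its norm topology. We will verify (A1)-(A4), beginning with the tail-ends estimate of the nonlinear term.

\begin{lem}\label{tail}
Let $u$ be a fixed element and $\{y_n\}$ a bounded sequence of $L^\infty(0,T;H)\cap L^2(0,T;V)$. If $z_n\to0$ weakly in $\cX_T$, then $\int_0^T|b(z_n,u,y_n)|\,dt\to0$. The same holds for every other order of the three arguments.
\end{lem}

\begin{proof}
By the antisymmetry in \eqref{lady}, we may assume that the derivative does not fall on $z_n$. It therefore suffices to show that
$$
F_n=|z_n|\big(|\nabla u|\,|y_n|+|u|\,|\nabla y_n|\big)\to0\quad\text{in }L^1((0,T)\times\R^2).
$$
Let $Q_m$ be the set of $(t,x)$ with $|x|<m$ and $|u|+|\nabla u|\le m$. The functions $z_n,y_n$ are bounded in $L^4$, and $\nabla y_n$ is bounded in $L^2$. By H\"older's inequality,
\be\label{ta1}
\sup_n\int_{Q_m^c}F_n\,dx\,dt\le C\big(\|\nabla u\|_{L^2(Q_m^c)}+\|u\|_{L^4(Q_m^c)}\big)\to0\quad\text{as }m\to\infty .
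\ee
On the remaining set,
\be\label{ta2}
\int_{Q_m}F_n\,dx\,dt\le Cm\,\|z_n\|_{L^2((0,T)\times\cO_m(0))} .
\ee
For every $t$ we have $z_n(t)\to0$ weakly in $L^2(\R^2)$, with a uniform bound. So the spatial mollifications of $z_n$ at a fixed scale $\eps$ tend to zero pointwise and boundedly. They differ from $z_n$ by at most $C\eps$ in $L^2((0,T)\times\R^2)$. Hence the right-hand side of \eqref{ta2} tends to zero for every $m$. Together with \eqref{ta1}, this proves the lemma.
\end{proof}

We can now pass from weak to strong convergence, up to an error which decays exponentially in time.

\begin{lem}\label{wc}
Fix $T>0$ and a path $w$.

(i) If $u_{0,n}\to u_0$ weakly in $H$, then
$$\limsup_n\|u(T;u_{0,n},w)-u(T;u_0,w)\|\le e^{-\gamma T}\limsup_n\|u_{0,n}-u_0\|.$$

(ii) If $\xi_n\to0$ weakly in $H$ and $\|\xi_n\|\le1$, then $\limsup_n\|D_uS(u_0,w)\xi_n\|\le e^{-\gamma}$.
\end{lem}

\begin{proof}
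(i) Denote the solutions by $u_n$ and $u$. By Lemma \ref{wp} and \eqref{path}, $z_n=u_n-u$ is bounded in $\cX_T$. Let $z$ be the weak limit of a subsequence, and put $\tilde u=u+z$. For $h\in\cV$, Lemma \ref{tail} with $h$ as the fixed element gives
$$
b(u_n,u_n,h)-b(\tilde u,\tilde u,h)=b(z_n-z,u_n,h)+b(\tilde u,z_n-z,h)\to0\quad\text{in }L^1(0,T).
$$
So $\tilde u$ is a solution with the same data as $u$, and $z=0$. Thus $z_n\to0$ weakly in $\cX_T$. The energy equation for $z_n$ is
\be\label{wc1}
\frac d{dt}\|z_n\|^2+2\|z_n\|_V^2=-2b(z_n,u,z_n).
\ee
By \eqref{coer},
$$
\|z_n(T)\|^2\le e^{-2\gamma T}\|z_n(0)\|^2+2\int_0^T|b(z_n,u,z_n)|\,dt,
$$
and the last term tends to zero by Lemma \ref{tail}.

(ii) The solutions of \eqref{lin} with $k=0$ and $\xi=\xi_n$ tend to zero weakly in $\cX_1$, by linearity. They also satisfy \eqref{wc1}, so the same argument applies.
\end{proof}

The next two lemmas are needed only under (L). Put $\cI=(\frac12,1)$. We call a function on $\cI\times U$ \emph{regular} if it and all its $x$-derivatives are continuous in $(t,x)$.

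\begin{lem}\label{uc}
Let $U\subseteq\R^2$ be open and connected. Let $Z$, $\partial_tZ$ and $\Sigma$ be regular vector-valued functions on $\cI\times U$ such that on each compact subset, for some $C$,
\be\label{uc1}
|\partial_tZ+\nu\Delta Z|+|\Delta\Sigma|\le C\big(|Z|+|\nabla Z|+|\Sigma|+|\nabla\Sigma|\big).
\ee
If $Z$ and $\Sigma$ vanish on $\cI\times U_0$ for a nonempty open set $U_0\subseteq U$, then they vanish on $\cI\times U$.
\end{lem}

\begin{proof}
By connectedness and translation, it suffices to pass from $\cO_r(0)$ to a larger disc $\cO_R(0)\Subset U$. Fix $t_0\in\cI$ and put $\psi=R^2-|x|^2-N(t-t_0)^2$, with $N$ so large that $\cK=\{\psi\ge0,\ |x|\ge r\}$ is a compact subset of $\cI\times U$. Let $\varphi=e^{\kappa\psi}$ with $\kappa=2/r^2$. Then
$$
\nabla\varphi=-2\kappa\varphi x,\qquad\nabla^2\varphi=\varphi\,(4\kappa^2x\otimes x-2\kappa\,{\rm Id}).
$$
In this proof, integrals and norms are taken in $(t,x)$.

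Let $\eps\in\{0,1/\nu\}$. Let $z$ be regular and supported in $\cK$, with $\partial_tz$ regular if $\eps\ne0$. For $s\ge1$ and $y=e^{s\varphi}z$, we have
$$
e^{s\varphi}(\eps\partial_tz+\Delta z)=P_1y+P_2y-\eps s\varphi_ty,
$$
where $P_1=\Delta+s^2|\nabla\varphi|^2$ and $P_2=\eps\partial_t-2s\nabla\varphi\cdot\nabla-s\Delta\varphi$. Integration by parts gives
\begin{align*}
2(P_1y,P_2y)&=\int4s\nabla^2\varphi(\nabla y,\nabla y)+\big(4s^3\nabla^2\varphi(\nabla\varphi,\nabla\varphi)-s\Delta^2\varphi-\eps s^2\partial_t|\nabla\varphi|^2\big)y^2\\
&\ge-8\kappa s\int\varphi|\nabla y|^2+24\kappa s^3\int\varphi|\nabla\varphi|^2y^2-Cs^2\|y\|^2 .
\end{align*}
Testing $P_1y$ with $-9\kappa s\varphi y$ gives
$$
\|P_1y\|^2\ge9\kappa s\int\varphi|\nabla y|^2-9\kappa s^3\int\varphi|\nabla\varphi|^2y^2-Cs^2\|y\|^2 .
$$
Since $\nabla\varphi\ne0$ on $\cK$, adding these inequalities yields $s\|\nabla y\|^2+s^3\|y\|^2\le C\|P_1y+P_2y\|^2$ for large $s$. The term $\eps s\varphi_ty$ can be absorbed, and we obtain
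\be\label{uc2}
s\int e^{2s\varphi}\big(|z|^2+|\nabla z|^2\big)\le C\int e^{2s\varphi}|\eps\partial_tz+\Delta z|^2 .
\ee
Let $\delta>0$, and let $\chi$ be smooth, with $\chi=0$ on $(-\infty,\delta/2]$ and $\chi=1$ on $[\delta,\infty)$. Apply \eqref{uc2} to the components of $\chi(\psi)Z$ with $\eps=1/\nu$, and to those of $\chi(\psi)\Sigma$ with $\eps=0$. By \eqref{uc1}, the part of the right-hand side over $\{\psi>\delta\}$ is absorbed for large $s$. The rest is at most $C\exp(2se^{\kappa\delta})$. Hence $s\int_{\{\psi>\delta\}}(|Z|^2+|\Sigma|^2)\le C$ for all large $s$. So $Z$ and $\Sigma$ vanish on $\{\psi>0\}$, which contains $\{t_0\}\times\cO_R(0)$.
\end{proof}

\begin{lem}\label{dense}
Suppose \eqref{coer}, \eqref{noise} and (L) hold. Then for $\mu$-almost every $w$ and every $u_0\in H$, the range of $D_wS(u_0,w)$ is dense in $H$.
\end{lem}

\begin{proof}
Write $\delta_\tau z(t)=z(t+\tau)-z(t)$. If $z\in\cX_T$, then as $\tau\to0$,
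\be\label{de1}
\int_0^{T-\tau}\|\delta_\tau z\|^2dt\le\|\delta_\tau z\|_{L^2(0,T-\tau;V^*)}\|\delta_\tau z\|_{L^2(0,T-\tau;V)}=o(\tau).
\ee

{\bf Step 1: choice of the path.}
Almost every $w$ is $\frac13$-H\"older continuous in $V$, and continuous in $H^s(D')$ for all $s$ and $D'\Subset D$. Let $\varphi=\|\cdot\|_V$, or $\varphi=|\langle\xi,\cdot\rangle|$ with $\xi$ in a countable dense subset of $V^*$. Let $t_1<t_2$ be rational points of $\cI$. By independence of increments, $\int_{t_1}^{t_2}\varphi(\tau^{-1/2}\delta_\tau W)\,dt$ has variance $O(\tau)$. So along $\tau=2^{-n}$ it converges almost surely to $(t_2-t_1)\E\varphi(W(1))$.

We fix a path $w$ with all these properties. For every continuous $\xi:\cI\to V^*$, it satisfies the implication
\be\label{de2}
\int_{1/2}^{1-\tau}|\langle\xi(t),\delta_\tau w(t)\rangle|\,dt=o(\tau^{1/2})\quad\Longrightarrow\quad\langle\xi(t),g_k\rangle=0\ \text{ for all }t\in\cI\text{ and all }k .
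\ee
Indeed, if $\langle\xi(t_0),g_k\rangle\ne0$, then $\E|\langle\xi(t_0),W(1)\rangle|>0$. On a short interval around $t_0$, approximate $\xi(t)$ by one element of the countable set. The limits above then bound the integral below by $c\tau^{1/2}$ along $\tau=2^{-n}$, with $c>0$.

{\bf Step 2: the adjoint equation.}
Let $u=v+w$ be the solution. For $t_1,\tau\in(0,\frac14)$, the functions $u(t_1+\cdot)$ and $u(t_1+\tau+\cdot)$ are solutions whose paths differ by $O(\tau^{1/3})$. By Lemma \ref{wp},
$$
\int_{1/2}^{1-\tau}\|\delta_\tau u\|_V^2\,dt\le C\big(\|\delta_\tau u(t_1)\|^2+\tau^{2/3}\big).
$$
Averaging in $t_1$ and applying \eqref{de1} to $v$, we bound the left-hand side by $C\tau^{2/3}$. Hence $\|u(\cdot)\|_V\in H^{1/4}(\cI)\subset L^4(\cI)$, that is,
\be\label{de3}
u\in L^4(\cI;V).
\ee
Suppose $\phi_*\in H$ is orthogonal to the range of $D_wS(u_0,w)$. Consider the backward problem
\be\label{de4}
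\langle\phi',h\rangle=(\phi,h)_V+b(u,h,\phi)+b(h,u,\phi)\quad\forall\ h\in V,\qquad\phi(1)=\phi_* .
\ee
The Galerkin method gives a solution in $L^\infty(\cI;H)\cap L^2(\cI;V)$. The right-hand side is at most $C(\|\phi\|_V+\|u\|_V\|\phi\|_{L^4})\|h\|_V$, so $\phi'\in L^2(\cI;V^*)$ by \eqref{de3}. Thus $\phi\in C(\overline\cI,H)$, and \eqref{de1} applies to $\phi$ on $\cI$.

If $y$ solves \eqref{lin} with $\xi=0$ and $k$ supported in $\cI$, then $(y(1),\phi_*)=\int_\cI(k,\phi)\,dt$. Taking $k=c(t)g_j$ with an arbitrary $c\in L^2(\cI)$, we find that
\be\label{de5}
(\phi(t),g)=0,\quad\forall\ t\in\cI,\ g\in\cG .
\ee
We must deduce that $\phi_*=0$. Put $\Sigma=\nabla\phi+(\nabla\phi)^T$ and $\zeta=\curl\phi$. By \eqref{lady},
\be\label{de6}
b(z,h,\phi)+b(h,z,\phi)=-\int_Dz\cdot\Sigma h\,dx,\quad\forall\ z,h\in V .
\ee

{\bf Step 3: interior regularity.}
Testing \eqref{path} and \eqref{de4} with fields $\nabla^\perp\psi$, we obtain, in the sense of distributions on $\cI\times D$,
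\begin{align}
(\partial_t-\nu\Delta)\curl v&=-\Div(u\curl u)-a\curl u+\curl(f+\nu\Delta w),\label{de7}\\
(\partial_t+\nu\Delta)\zeta&=a\zeta-\curl(\Sigma u).\label{de8}
\end{align}
Let $Y^s$ consist of the $z$ such that $\chi z\in C(\overline\cI,H^s(\R^2))\cap L^2(\cI;H^{s+1}(\R^2))$ for all $\chi\in C_c^\infty(\cI\times D)$. Suppose that $z\in Y^s$ is divergence-free and that $(\partial_t\pm\nu\Delta)\curl z$ lies locally in $L^2_tH_x^{s-3/2}$. The $L^2$ theory of the heat equation, applied to $\chi\curl z$, gives $\curl z\in Y^{s-1/2}$. Hence $z\in Y^{s+1/2}$.

We apply this to $v$ for $s=0,\frac12,1,\dots$. By \eqref{de7}, we need $u\curl u$ to lie locally in $L_t^2H_x^{s-1/2}$. For $s=0$, \eqref{de3} gives $u\curl u\in L^2(\cI;L^{4/3})$, and $L^{4/3}\subset H^{-1/2}$. For $s\ge\frac12$, multiplication maps $H^s\times H^s$ to $H^{s-1/2}$. Thus $u$ is regular on $\cI\times D$. The same induction with \eqref{de8} shows that $\phi$ is regular, and then so is $\partial_t\zeta$.

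{\bf Step 4: brackets.}
Let $\cN=\{h\in\cV:\ (\phi(t),h)=0\text{ for all }t\in\cI\}$. We claim that
\be\label{de9}
\int_Dg\cdot\Sigma(t)h\,dx=0,\quad\forall\ t\in\cI,\ g\in\cG,\ h\in\cN .
\ee
Fix $h\in\cN$ and put $\beta(z,y)=b(z,h,y)+b(h,z,y)$. By antisymmetry,
$$
|\beta(z,y)|\le C\min\{\|z\|_V\|y\|,\ \|z\|\,\|y\|_V\}.
$$
By \eqref{de4}, $(\phi,ah-\nu\Delta h)+\beta(u,\phi)=0$ almost everywhere on $\cI$. Taking increments, we get
$$
-\beta(\delta_\tau w(t),\phi(t))=(\delta_\tau\phi(t),ah-\nu\Delta h)+\beta(\delta_\tau v(t),\phi(t))+\beta(u(t+\tau),\delta_\tau\phi(t)).
$$
The right-hand side is bounded by
$$
C(1+\|u(t+\tau)\|_V)\|\delta_\tau\phi(t)\|+C\|\phi(t)\|_V\|\delta_\tau v(t)\|,
$$
whose integral is $o(\tau^{1/2})$ by \eqref{de1}. The map $t\mapsto\beta(\cdot,\phi(t))$ is continuous into $V^*$. So \eqref{de2} gives $\beta(g_k,\phi(t))=0$, and \eqref{de9} follows from \eqref{de6}.

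{\bf Step 5: $\Sigma$ vanishes on $\Xi$.}
On $\cO_{r_j}(x^j)$ we have $G_1=\alpha_j(x-x^j)^\perp$. For smooth $\psi$ supported in this disc and $h=\nabla^\perp\psi$, a direct computation gives
$$
(G_1\cdot\nabla)h+(h\cdot\nabla)G_1=\alpha_j\nabla^\perp\big((x-x^j)^\perp\cdot\nabla\psi\big)-2\alpha_j\nabla\psi .
$$
As $\rho$ is radial, this operation sends $h_{j,1}$ to $-\alpha_jh_{j,2}$ and $h_{j,2}$ to $\alpha_jh_{j,1}$, up to gradients, which are orthogonal to $\phi(t)$. By \eqref{de5}, $G_2\in\cN$. Using \eqref{de6} and \eqref{de9} repeatedly with $g=G_1$, we find that
$$
\sum_j\alpha_j^{2n+1}h_{j,1}\in\cN,\qquad\sum_j\alpha_j^{2n+2}h_{j,2}\in\cN,\qquad n\ge0 .
$$
The numbers $(\phi(t),h_{j,i})$ are bounded, and the $\alpha_j$ are summable and strictly decreasing. If one of these numbers were nonzero, the first such term would dominate the corresponding sum as $n\to\infty$. Hence every $h_{j,i}$ belongs to $\cN$.

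Now \eqref{de9} with $g=G_2$ gives $\int h_{j,1}\cdot\Sigma(t)h_{j,i}\,dx=0$. Rescale, and let $x^j$ tend to a point $x\in\Xi$ along a subsequence. The constant matrix $M=\Sigma(t,x)$ then satisfies
$$
\int_{\R^2}\nabla^\perp\partial_1\rho\cdot M\,\nabla^\perp\partial_i\rho=0,\qquad i=1,2 .
$$
Since $M$ is symmetric with trace zero, $y^\perp\cdot Mz^\perp=-y\cdot Mz$ for $y,z\in\R^2$. Since $\rho$ is radial, Plancherel's theorem gives
$$
\int\partial_k\partial_1\rho\;\partial_l\partial_i\rho=\tfrac18\|\Delta\rho\|^2\,(\delta_{k1}\delta_{li}+\delta_{kl}\delta_{1i}+\delta_{ki}\delta_{1l}).
$$
So the previous integral equals $-\frac14\|\Delta\rho\|^2M_{1i}$. Thus $M_{11}=M_{12}=0$, and $\Sigma=0$ on $\cI\times\Xi$.

{\bf Step 6: unique continuation.}
Put $Z=\nabla\zeta$. We have the identities
$$
Z_i=\partial_1\Sigma_{2i}-\partial_2\Sigma_{1i},\qquad\Delta\phi=Z^\perp,\qquad\curl(\Sigma u)=u\cdot Z+\sum_i(\Sigma_{2i}\partial_1u_i-\Sigma_{1i}\partial_2u_i).
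$$
Together with \eqref{de8}, they show that $(Z,\Sigma)$ satisfies \eqref{uc1} on $\cI\times D$.

The segments of $\Xi$ accumulate on the horizontal diameter of $\cO_{r_0}(x^0)$. So $\Sigma$, and hence $Z$, vanishes to infinite order on that diameter. Replace $(Z,\Sigma)$ by zero on the lower half of the disc. The new pair satisfies the hypotheses of Lemma \ref{uc} on the disc, so $(Z,\Sigma)=0$ on the upper half. A second application of the lemma gives $\Sigma=0$ on $\cI\times D$. Since $\phi(t)\in V$ for almost every $t$, we get $2\|\nabla\phi(t)\|^2=\|\Sigma(t)\|^2=0$, and so $\phi(t)=0$. By continuity, $\phi_*=0$.
\end{proof}

{\bf Proof of Theorem \ref{main}}.
By Lemma \ref{wp}, $S$ is $C^1$. We check (A1)-(A4) in turn.

It\^o's formula gives $d\|u\|^2+\|u\|_V^2dt\le C\,dt+2(u,dW)$. So Lemma \ref{expm} applies with $\cE=\|u\|^2$ and $\cD=\frac12\|u\|_V^2$. Together with \eqref{diff}, it yields (A1) with $\Phi=\eta\|\cdot\|^2$ and $\Psi=c_2\int_0^1\|u\|_V^2dt$.

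For (A2), let $\cB$ lie in the ball of radius $R$ about $0$, and choose $\ell$ with $4Re^{-\gamma\ell}<\delta$. Every sequence in $\cB\times\cK$ has a subsequence along which $u_{0,n}\to u_0$ weakly and $\bw_n\to\bw$. By Lemmas \ref{wp} and \ref{wc}(i),
$$
\limsup_n\|S_\ell(u_{0,n},\bw_n)-S_\ell(u_0,\bw)\|\le2Re^{-\gamma\ell}<\delta/2 .
$$
So $S_\ell(\cB\times\cK)$ has no infinite $\delta$-separated subset, which proves (A2).

The first part of (A3) is Lemma \ref{wc}(ii). Under (L), the second part is Lemma \ref{dense}. Under (N), step functions with values in ${\rm span}\{g_k\}$ are dense in $L^2(0,1;V^*)$. For $h\in\cV$, the function $y=th$ solves \eqref{lin} with $\xi=0$ and some $k\in L^2(0,1;V^*)$. Hence $h$ lies in the closure of the range of $D_wS$. Likewise, $u=th$ solves \eqref{path} with $w=0$ and a force of the form $f+k$. Hence $h\in X$, and so $X=H$ under (N).

For (A4), note that an open set meeting $X$ contains a ball with some center $S_m(0,\bw^*)$ and some radius $2\delta$. With zero force and zero path, $\|u(j)\|\le e^{-\gamma j}\|u_0\|$. For $g\in{\rm span}\{g_k\}$, the path $-tg$ replaces the force $f$ by $f-g$. Choose $j$ large, and then $g$ close to $f$ in $H$. By Lemma \ref{wp}, the path $-tg$ on $[0,j]$ followed by $\bw^*$ brings every $u_0\in\cB$ within $\delta$ of the center. By the same lemma, all paths in a fixed neighborhood of this one bring $\cB$ into the ball. That neighborhood has positive probability, which proves (A4).

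Proposition \ref{crit} now applies to the chain $u_k=u(k)$, $w_k=W(k+\cdot)-W(k)$. The transition semigroup maps $\lambda_*$ to invariant measures of this chain. By uniqueness, $\lambda_*$ is therefore the unique invariant measure of \eqref{ns1}.

The map $\Theta$ is affine and continuous. So $I$ is convex and good, and its only zero is $\Theta(\lambda_*\otimes\mu)=\lambda_*$. Since $L_n=\Theta(\Lambda_n)$, the LDP along integer times follows by taking preimages of open and closed sets. Finally, $\|L_t-L_{\lfloor t\rfloor}\|_*\le2/t$. This gives the lower bound for real $t$. It also gives the upper bound: as $I$ is good, its infimum over the closed $\delta$-neighborhood of a closed set $\cF$ tends to $\inf_\cF I$ as $\delta\to0$. \qed

\section{Uniform LDP of damped wave equations}

In this section $D\subset\R^3$ is a bounded smooth domain with first Dirichlet eigenvalue $\lambda_1$. We consider
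\be\label{wave}
\partial_t^2u+a\partial_tu-\Delta u+F(u)=f+\partial_tW,\qquad u|_{\partial D}=0,
\ee
where $a>0$, $f\in L^2(D)$ and $F\in C^1(\R)$. With $\widehat F(s)=\int_0^sF$, we assume that for some $r\in[0,2)$ and $C_0>0$,
\be\label{wF}
|F'(s)|\le C_0(1+|s|^r),\qquad\min\{\widehat F(s),\ sF(s)-\widehat F(s)\}\ge-\frac{\lambda_1}8s^2-C_0 .
\ee
These are growth and dissipativity conditions of the kind used in \cite{MN}. They cover $F(s)=\sin s$, and $F(s)=|s|^rs-cs$ with $0<r<2$ and $c\in\R$. The state is $\bu=(u,\partial_tu)$, and from now on $H=H_0^1(D)\times L^2(D)$. We define $\cW$ and $\mu$ as in Section 4, with $H^1_0(D)$ in place of $V$.

\begin{thm}\label{main1}
Suppose that \eqref{wF} holds, that $\sum_k\|g_k\|_{H_0^1}^2<\infty$, and that the $g_k$ span a dense subspace of $L^2(D)$. Then the occupation measures of $\bu$ satisfy the LDP in $\cP(H)$ uniformly over bounded subsets of $H$. The rate function is given by \eqref{J} and \eqref{rate}, with $\bu$ in place of $u$ and $X=H$. It is convex and good, and it vanishes only at the unique invariant measure.
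\end{thm}

\begin{proof}
As in the proof of Theorem \ref{main}, it suffices to verify the hypotheses of Proposition \ref{crit}.

{\bf Step 1: the solution map.}
We use the equivalent Hilbert norm
$$
|\bu|^2=\|\nabla u\|^2+\|\partial_tu+\tfrac a2u\|^2+\tfrac{a^2}4\|u\|^2 .
$$
Let $e^{t\bA}$ be the semigroup of the free damped equation. Along it, $\frac d{dt}|\bu|^2=-a(\|\nabla u\|^2+\|\partial_tu\|^2)$. So its operator norm is at most $e^{-\gamma t}$ for some $\gamma>0$. For a path $w$, the function $\bv=\bu-(0,w)$ satisfies
\be\label{w1}
\bv(t)=e^{t\bA}\bu_0+\int_0^te^{(t-s)\bA}\big(w,\ f-aw-F(u)\big)(s)\,ds .
\ee
Fix $\bar r\in(2r+2,6)$. The map $F:L^{\bar r}\to L^2$ is $C^1$ and Lipschitz on bounded sets, and $H_0^1$ embeds compactly in $L^{\bar r}$.

Put $\widetilde F(s)=\widehat F(s)+\frac{\lambda_1}8s^2+C_0\ge0$ and $\cE(\bu)=|\bu|^2+2\int_D\widehat F(u)\,dx+2C_0|D|+1$. By \eqref{wF}, $\cE$ is comparable to $1+|\bu|^2+\int_D\widetilde F(u)\,dx$, and for some $c>0$,
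\be\label{w2}
a\big(\|\nabla u\|^2+\|\partial_tu\|^2+(F(u),u)\big)\ge3c\,\cE(\bu)-C .
\ee
We have $|\widetilde F''(s)|\le C(1+s^2)$. Expand $\widetilde F\ge0$ about $s$, and evaluate at $s-\widetilde F'(s)/(C_1(1+s^2))$ with $C_1$ large. This gives $\widetilde F'(s)^2\le2C_1(1+s^2)\widetilde F(s)$. Therefore
$$
|(F(u),w)|\le C\|w\|_{L^6}(1+\|u\|_{L^3})\Big(1+\int_D\widetilde F(u)\,dx\Big)^{1/2}\le C\|w\|_{H_0^1}\,\cE(\bv).
$$
With \eqref{w2}, the energy identity for \eqref{w1} yields $\frac d{dt}\cE(\bv)\le C(1+\|w\|_{H_0^1}+\|f\|)\cE(\bv)$. So the local solutions of \eqref{w1} are global. They depend on $\bu_0$, $w$ and $f\in L^2(0,T;L^2)$ in a $C^1$ way, and this dependence is bounded and Lipschitz on bounded sets.

{\bf Step 2: condition (A1).}
By It\^o's formula and \eqref{w2},
$$
d\cE(\bu)+2c\,\cE(\bu)\,dt\le C\,dt+(2\partial_tu+au,dW).
$$
So Lemma \ref{expm} applies with $\cD=c\,\cE$. If $\bu+\mathbf z$ is another solution with the same path, then $\frac d{dt}|\mathbf z|^2\le2C_2\,\cE(\bu)|\mathbf z|^2$ as long as $|\mathbf z|\le2$. Hence (A1) holds with $\Phi=\eta\cE$ and $\Psi=C_2\int_0^1\cE(\bu)\,dt$.

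{\bf Step 3: conditions (A2) and (A3).}
If $\bu_0$ stays in a bounded set and $w$ in a compact set, then the integrand in \eqref{w1} stays in a compact set. So $S_\ell(\bu_0,\bw)-e^{\ell\bA}\bu_0$ stays in a compact set, and (A2) follows.

If $\xi_n\to0$ weakly in $H$, then the first components $y_n(t)$ of the linearized solutions tend to zero in $L^{\bar r}$, boundedly in $t$. Hence $(D_\bu S-e^{\bA})\xi_n\to0$, and we can take $\kappa_0=e^{-\gamma}$.

Call $\psi\in C^\infty([0,T]\times D)$ admissible if it has compact support in $(0,T]\times D$. The end values $(\psi,\partial_t\psi)(T)$ of admissible functions are dense in $H$. Each admissible $\psi$ solves the linearized equation with zero initial value and some force in $L^2(0,T;L^2)$. Step functions with values in ${\rm span}\{g_k\}$ are dense in that space. So $D_wS$ has dense range.

{\bf Step 4: condition (A4).}
Let $\cB$ be bounded, let $\mathbf y\in C_c^\infty(D)^2$, and let $\delta>0$. Choose $\ell$ with $|e^{\ell\bA}\bu_0|<\delta$ on $\cB$, and an admissible $\psi$ on $[0,\ell]$ with end value $\mathbf y$. The function $\bu(t)=e^{t\bA}\bu_0+(\psi,\partial_t\psi)(t)$ ends within $\delta$ of $\mathbf y$. It solves \eqref{wave} with $\partial_tW$ replaced by
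$$
k_{\bu_0}=\partial_t^2\psi+a\partial_t\psi-\Delta\psi+F(u)-f .
$$
For $\bu_0\in\cB$, the functions $u$ are bounded in $H_0^1$ and uniformly Lipschitz in time with values in $L^2$. So they form a precompact subset of $C([0,\ell],L^{\bar r})$, and the $k_{\bu_0}$ form a precompact subset of $L^2(0,\ell;L^2)$. Approximate this set by finitely many step functions with values in ${\rm span}\{g_k\}$. By Step 1, their primitives have neighborhoods such that, for each $\bu_0\in\cB$, all paths in one of these neighborhoods bring $\bu_0$ within $2\delta$ of $\mathbf y$. Each of the finitely many neighborhoods has positive probability. This proves (A4) with $X=H$.
\end{proof}

\end{document}
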